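\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{Decomposing Cylindric Partitions by Sorting Their Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kur\c{s}ung\"{o}z and \"{O}mr\"{u}uzun Seyrek decomposed cylindric partitions
into an ordinary partition and a partition into labeled distinct parts.
We give a short, self-contained proof of their theorem:
sort the entries and record the descents.
We also reprove their theorem on cylindric partitions into distinct parts,
and show that the Lambert series in it are never needed.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{secIntro}

The following objects go back to Gessel and Krattenthaler~\cite{GK}.

\begin{defn}
\label{defCyl}
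Let $c=(c_1,\ldots,c_r)$ be non-negative integers with sum $\ell\geq1$.
A \emph{cylindric partition} of \emph{profile} $c$, \emph{rank} $r$ and \emph{level} $\ell$
is a tuple $\Lambda=(\lambda^{(1)},\ldots,\lambda^{(r)})$ of partitions,
padded with zeros, which satisfies
\[
  \lambda^{(i)}_j\geq\lambda^{(i+1)}_{j+c_{i+1}}\quad(1\leq i<r),
  \qquad
  \lambda^{(r)}_j\geq\lambda^{(1)}_{j+c_1}
  \qquad\text{for all } j\geq1.
\]
\end{defn}

We write $|\Lambda|$ for the sum of the entries and $\max(\Lambda)$ for the largest one.
Thus $\Lambda=((5,4),(8,2),(7,5,1))$, which has profile $(1,1,1)$,
has $|\Lambda|=32$ and $\max(\Lambda)=8$.
The number of parts of a partition $\mu$ is $l(\mu)$.
As usual, $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, where $n=\infty$ is allowed and $|q|<1$.

Borodin~\cite{Borodin} expressed $\sum_\Lambda q^{|\Lambda|}$ as an infinite product.
Bijections that split an ordinary partition off a cylindric one were given by
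Tingley~\cite{Tingley} and Langer~\cite{Langer}.
Our subject is the decomposition found by
Kur\c{s}ung\"{o}z and \"{O}mr\"{u}uzun Seyrek~\cite[Theorem 3]{KOS}.
In its statement, a \emph{run} is a set of parts that are consecutive integers,
and \emph{admissible} refers to their condition on the labeled parts,
which is spelled out in Definition~\ref{defPivot}.

\begin{theorem}
\label{thmMain}
For every profile $c$, there is a bijection from the cylindric partitions $\Lambda$ of profile $c$
to the pairs $(\mu,\beta)$, where $\mu$ is an unrestricted partition
and $\beta$ is an admissible partition into labeled distinct parts.
It satisfies
\[
  |\Lambda|=|\mu|+|\beta|,\qquad \max(\Lambda)=l(\mu)+l(\beta).
\]
The possible labels form a finite set determined by $c$,
and every run in $\beta$ has length at most $\min(r-1,\ell-1)$.
\end{theorem}

The proof in~\cite{KOS}, which is the only one we know of,
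cuts $\Lambda$ into slices, places them in a path diagram,
completes them to an infinite path by tiling, and singles out certain slices as pivots.
It relies on the pivots being unchanged when other slices are inserted or deleted.
Slices also appear in the later work of Barsak\c{c}{\i}~\cite{Barsakci}.
Dombos, Dousse and Jang~\cite{DDJ} map cylindric partitions bijectively to colored partitions,
but their parts may repeat and no unrestricted partition is split off.

We obtain the bijection of~\cite{KOS} in one step.
Sort the cells of $\Lambda$ by their entries, and break ties by reading down the columns.
The parts of $\beta$ are the descents of the resulting list,
and $\mu$ is what remains of the conjugate of the sorted entries.
The maps are mutually inverse because a sorted list is unique.
Both bounds on the runs follow from the pigeonhole principle.

Sorting with a rule for ties is a classical idea.
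It is due to MacMahon, and it underlies Stanley's theory of $P$-partitions~\cite{Stanley},
where descents are also matched with chains of order ideals.
The closest precedent is Knuth~\cite{Knuth},
who used it to extract the factor $1/(q;q)_\infty$ for partitions on an infinite poset.
See Gessel~\cite{Gessel} for the history.
Our contribution is to see that pivots are descents, and to draw the consequences.
We use no result from these papers or from~\cite{KOS}.

Let $D_c(q)=\sum q^{|\Lambda|}$, summed over the cylindric partitions of profile $c$
whose non-zero entries are all different.
By~\cite[Theorem 4]{KOS}, $D_c(q)$ is a polynomial plus a finite linear combination of
infinite products, some of which may be multiplied by Lambert series.
The Lambert series are ruled out there for rank two.
Our second result rules them out in every rank.

\begin{theorem}
\label{thmDist}
For every profile $c$, there are a finite set $\Gamma\subset\mathbb{C}$
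and complex numbers $\alpha_\gamma$ such that
\[
  D_c(q)=\sum_{\gamma\in\Gamma}\alpha_\gamma\,(-\gamma q;q)_\infty .
\]
\end{theorem}

The polynomial of~\cite{KOS} is therefore just a constant, the term with $\gamma=0$.

Section~\ref{secPrelim} sets up the notation.
Theorem~\ref{thmMain} is proved in Section~\ref{secMain}
and Theorem~\ref{thmDist} in Section~\ref{secDist}.
Section~\ref{secComments} contains some closing remarks.

\section{Preliminaries}
\label{secPrelim}

Fix $c$ and put $\rho_i=c_{i+1}+\cdots+c_r$, so that $\ell\geq\rho_1\geq\cdots\geq\rho_r=0$.
Let $C$ be the set of \emph{cells} $(i,j)$ with row $1\leq i\leq r$ and column $j>\rho_i$.
From each cell draw a horizontal and a vertical arrow:
\[
  (i,j)\to(i,j+1),\qquad
  (i,j)\to\begin{cases}(i+1,j)&\text{if } i<r,\\ (1,j+\ell)&\text{if } i=r.\end{cases}
\]
Put $\Lambda(i,j)=\lambda^{(i)}_{j-\rho_i}$.
Definition~\ref{defCyl} then says that $\Lambda$ is a finitely supported function
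from $C$ to the non-negative integers with $\Lambda(u)\geq\Lambda(v)$ whenever $u\to v$.

Order the cells totally, first by column and then by row.
Each cell has finitely many predecessors in this order, and since $\ell\geq1$,
\begin{equation}
\label{eqArrow}
  u\to v\quad\text{implies}\quad u<v .
\end{equation}

The remaining notions are taken from~\cite{KOS}.
A \emph{slice} is a finite set $S\subset C$ such that $u\to v$ and $v\in S$ imply $u\in S$.
Equivalently, its indicator function $\mathbf{1}_S$ is a cylindric partition.
Row $i$ of $S$ occupies the columns $\rho_i<j\leq x_i$,
and the vectors $x$ of \emph{right ends} that arise are the integer vectors with
\begin{equation}
\label{eqEnds}
  x_1\geq\cdots\geq x_r\geq x_1-\ell,\qquad x_i\geq\rho_i\ \text{ for all } i.
\end{equation}
The \emph{shape} of $S$ is $\sigma=(x_1-x_r,\ldots,x_{r-1}-x_r)$,
a partition with at most $r-1$ parts, each at most $\ell$.
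The \emph{weight} of $S$ is $n=|S|=|\sigma|+rx_r-\sum_i\rho_i$.
So $n$ and $\sigma$ determine $x$,
and we may identify $S$ with the labeled integer $n^\sigma$.
There are finitely many labels,
and those available for a given $n$ are determined by $c$ through \eqref{eqEnds}.

\begin{defn}
\label{defPivot}
Let $\varnothing=S_0\subsetneq S_1\subsetneq\cdots\subsetneq S_p$ be slices, where $p\geq0$,
and put $S_{p+1}=C$.
The \emph{blocks} of this chain are $B_k=S_{k+1}\setminus S_k$ for $0\leq k\leq p$.
It is a \emph{pivot chain} if
\begin{equation}
\label{eqPivot}
  \max B_{k-1}>\min B_k\qquad\text{for } 1\leq k\leq p.
\end{equation}
A partition into labeled distinct parts is \emph{admissible}
if its parts are the slices $S_1,\ldots,S_p$ of a pivot chain.
\end{defn}

Since $S_k$ is a slice, no cell of $B_k$ lies above a cell of $B_{k-1}$ in the same column.
Hence \eqref{eqPivot} says that some cell of $B_k$ is strictly to the left of some cell of $B_{k-1}$,
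which is the pivot condition of~\cite[Definition 7]{KOS}.
To test it numerically, let $x,y,z$ be the right ends of $S_{k-1},S_k,S_{k+1}$,
with all $z_i=\infty$ if $k=p$.
Then \eqref{eqPivot} holds at $k$ exactly when there are rows $i,i'$ with
\begin{equation}
\label{eqTest}
  x_i<y_i,\qquad y_{i'}<z_{i'},\qquad y_i\geq y_{i'}+2 .
\end{equation}

\section{Decomposition by sorting}
\label{secMain}

Let $w=(w_1,w_2,\ldots)$ list every cell exactly once.
Put $W_n=\{w_1,\ldots,w_n\}$, and call $n$ a \emph{descent} if $w_n>w_{n+1}$.
The \emph{sorted list} of $\Lambda$ arranges the cells by weakly decreasing entry,
and arranges cells with equal entries, including the zeros, in increasing order.
In other words, it is the unique list for which
\begin{equation}
\label{eqSorted}
  m_n:=\Lambda(w_n)-\Lambda(w_{n+1})\ \geq\
  \begin{cases}1&\text{if $n$ is a descent,}\\ 0&\text{otherwise.}\end{cases}
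\end{equation}

We first illustrate the bijection on the example from the introduction,
which is also treated in~\cite{KOS}.
Its sorted list begins as follows.
\[
\begin{array}{c|cccccccc}
  n&1&2&3&4&5&6&7&8\\ \hline
  w_n&(2,2)&(3,1)&(3,2)&(1,3)&(1,4)&(2,3)&(3,3)&(2,4)\\
  \Lambda(w_n)&8&7&5&5&4&2&1&0\\
  m_n&1&2&0&1&2&1&1&0
\end{array}
\]
The descents are $1$ and $5$, and the shapes of $W_1$ and $W_5$ give $\beta=(5^{(2,0)},1^{(2,2)})$.
Taking $m_n$ copies of each $n$, and removing one $1$ and one $5$, leaves $\mu=(7,6,5,4,2,2)$.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
\emph{From $\Lambda$ to $(\mu,\beta)$.}
Let $w$ be the sorted list of $\Lambda$.
If $u\to v$, then $\Lambda(u)\geq\Lambda(v)$ and $u<v$, so $u$ is listed before $v$.
Hence every $W_n$ is a slice.
Only finitely many $m_n$ are non-zero, so $w$ has finitely many descents, and telescoping gives
\begin{equation}
\label{eqSum}
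  \Lambda=\sum_{n\geq1}m_n\mathbf{1}_{W_n}.
\end{equation}
Cutting $w$ after each descent breaks it into increasing blocks that satisfy \eqref{eqPivot}.
Thus the slices $W_n$ at the descents form an admissible $\beta$.
Let $\mu$ have $m_n-1$ parts equal to $n$ if $n$ is a descent, and $m_n$ such parts otherwise.
By \eqref{eqSum}, $|\Lambda|=\sum nm_n=|\mu|+|\beta|$ and $\max(\Lambda)=\sum m_n=l(\mu)+l(\beta)$.

\emph{From $(\mu,\beta)$ to $\Lambda$.}
Let $w$ list the blocks $B_0,\ldots,B_p$ of $\beta$ in turn, each in increasing order.
By \eqref{eqPivot}, the descents of $w$ are exactly the parts of $\beta$.
If $u\to v$, then $u$ lies in the block of $v$ or in an earlier one, and $u<v$.
So again $u$ is listed before $v$, and every $W_n$ is a slice.
Let $m_n$ count the parts equal to $n$ in $\mu$ and $\beta$ together,
and define $\Lambda$ by \eqref{eqSum}.
As a sum of cylindric partitions, $\Lambda$ is a cylindric partition.

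This $\Lambda$ satisfies \eqref{eqSorted}, so $w$ is its sorted list
and the first map returns $(\mu,\beta)$.
Conversely, if $(\mu,\beta)$ comes from $\Lambda$,
then the second map recovers $w$ and the $m_n$, and hence $\Lambda$.

\emph{Runs.}
A run $n,\ldots,n+t-1$ in $\beta$ gives $t+1$ cells $w_n>w_{n+1}>\cdots>w_{n+t}$.
No two of them lie on a common directed path,
because the cells of such a path are increasing and are listed in that order.
But the horizontal arrows cover $C$ by $r$ paths, one for each row,
and the vertical arrows cover $C$ by $\ell$ paths, one for each class of columns modulo $\ell$.
Therefore $t+1\leq\min(r,\ell)$.
\end{proof}

This is the same bijection as in~\cite{KOS}:
the infinite path constructed there is $W_0\subset W_1\subset\cdots$.

The bound on runs is attained for every profile.
Let $h=\min(r,\ell)$, and take the slice with right ends $x_i=\ell+\max(h-i,0)$.
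Fill it with the entry $h+1$, and put $h+1-i$ in the cell $(i,x_i+1)$ for $1\leq i\leq h$.
The result is cylindric, because adding these cells one by one preserves \eqref{eqEnds}.
They are consecutive and decreasing in the sorted list, so $\beta$ has a run of length $h-1$.

The rank two case needs no separate argument.
For $c=(a,b)$, the slice $n^{(s)}$ has right ends $(n+b+s)/2$ and $(n+b-s)/2$,
and \eqref{eqTest} forces $i=1$, $i'=2$.
So $\beta$ is admissible exactly when
\begin{itemize}
\item every part $n^{(s)}$ has $2\leq s\leq a+b$ and $n+s\equiv b\pmod 2$,
\item successive parts $n^{(s)}$ and $n'^{(s')}$ with $n<n'$ have $n'-n\geq|s'-s|+2$, and
\item the smallest part $n^{(s)}$ has $n\geq s-b$ and $n>b-s$.
\end{itemize}
This recovers~\cite[Proposition 6]{KOS}.
For $c=(2,1)$ the parity of a part fixes its label,
and $\beta$ ranges over the Rogers--Ramanujan partitions, whose parts differ by at least two.

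\section{The generating function for distinct parts}
\label{secDist}

We count chains of slices as in~\cite{KOS}.
The simplification is that the transfer matrix commutes with its transpose.
This fact is known: see Elizalde~\cite[Section 8.2]{Elizalde} for the commutation,
and Korff and Stroppel~\cite{KS} for the diagonalization of these operators.
We include the verification.

\begin{proof}[Proof of Theorem~\ref{thmDist}]
Let $a_n$ count the chains of slices $W_0\subset\cdots\subset W_n$ with $|W_j|=j$.
If $\Lambda$ has $n$ non-zero entries, all different,
then sorting gives such a chain together with a partition into $n$ distinct parts.
Conversely, any such chain may be filled with any $n$ distinct parts in decreasing order.
Hence
\begin{equation}
\label{eqD}
  D_c(q)=\sum_{n\geq0}a_n\frac{q^{n(n+1)/2}}{(q;q)_n}.
\end{equation}

Attach to each slice the vector
$d=(\ell-x_1+x_r,\,x_1-x_2,\,\ldots,\,x_{r-1}-x_r)$.
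Its entries are non-negative with sum $\ell$, and the empty slice has $d=c$.
By \eqref{eqEnds}, a cell can be added in row $i$ exactly when $d_i>0$.
Adding it changes $d$ to $d-e_i+e_{i+1}$,
where the $e_i$ are unit vectors with indices modulo $r$.

Take the complex vector space with one basis element $[d]$
for each vector $d$ of $r$ non-negative integers with sum $\ell$.
Put $T_i[d]=[d-e_i+e_{i+1}]$ if $d_i>0$, and $T_i[d]=0$ otherwise.
With $A=T_1+\cdots+T_r$, the number $a_n$ is the sum of the coefficients of $A^n[c]$.

The transpose $T_j^*$ sends $[d]$ to $[d+e_j-e_{j+1}]$ if $d_{j+1}>0$, and to $0$ otherwise.
For $i\neq j$, both $T_j^*T_i$ and $T_iT_j^*$ send $[d]$ to $[d-e_i+e_{i+1}+e_j-e_{j+1}]$
if $d-e_i-e_{j+1}$ has no negative entry, and to $0$ otherwise.
Both $\sum_iT_i^*T_i$ and $\sum_iT_iT_i^*$ multiply $[d]$ by the number of non-zero entries of $d$.
Thus $A^*A=AA^*$, and $A$ is diagonalizable by the spectral theorem.

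Expanding $[c]$ in eigenvectors gives $a_n=\sum_{\gamma\in\Gamma}\alpha_\gamma\gamma^n$
for all $n\geq0$, where $\Gamma$ is the set of eigenvalues of $A$ and $0^0=1$.
Substitute this in \eqref{eqD} and apply Euler's identity~\cite{GR},
\[
  \sum_{n\geq0}\frac{\gamma^nq^{n(n+1)/2}}{(q;q)_n}=(-\gamma q;q)_\infty .\qedhere
\]
\end{proof}

\section{Comments and further questions}
\label{secComments}

The bijection uses the cylinder only through \eqref{eqArrow},
as one would expect from Knuth's work.
The rank and the level enter through the labels and through the two coverings of $C$ by paths.

Condition \eqref{eqTest} involves three successive parts of $\beta$,
although in rank two it splits into conditions on pairs.
It would be interesting to find, in every rank, a decomposition
in which $\beta$ is described by difference conditions on pairs alone.
We have not revisited the results of~\cite[Section 5]{KOS}
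on the conjecture of Corteel, Dousse and Uncu.

\end{document}
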